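\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem{claim}{Claim}
\newtheorem*{thm44}{Theorem 4.4}
\newtheorem*{cor45}{Corollary 4.5}
\newtheorem*{thm54}{Theorem 5.4}
\newtheorem*{cor55}{Corollary 5.5}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pc}{Pc}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ax}{Ax}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On Limit Groups That Embed in No Right-Angled Artin Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

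\begin{abstract}
Every limit group virtually embeds into a right-angled Artin group, by a theorem of Wise. We prove that passing to a finite index subgroup is necessary, even for hyperbolic limit groups, and that the index admits no uniform bound. We also determine which three-generator limit groups embed into right-angled Artin groups.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simplicial throughout. The \emph{right-angled Artin group} $A(\Gamma)$ is generated by the vertex set $V$ of a graph $\Gamma$, subject to the relations that adjacent vertices commute. For $X\subseteq V$ we write $A(X)$ for the subgroup generated by $X$, and call its conjugates \emph{parabolic}. A \emph{limit group} is a finitely generated group each finite subset of which is mapped injectively by some homomorphism to a free group. The letter $F$ always denotes the free group with basis $a,b$.

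The familiar tests for excluding a group from all right-angled Artin groups rest on the following properties of $A(\Gamma)$.
\begin{itemize}
\item It is bi-orderable, and so has unique roots~\cite{DT}.
\item Its two-generator subgroups are free or free abelian~\cite{Baudisch}.
\item Its non-abelian subgroups surject onto $F$~\cite{AM}.
\end{itemize}
Limit groups have all three properties. Moreover, Wise proved that every limit group has a finite index subgroup which embeds into a right-angled Artin group~\cite{Wise}. For closed surface groups the finite index subgroup is not needed. Crisp and Wiest embedded all of them with three exceptions~\cite{CW}, and the exceptions are exactly the ones that are not limit groups. This leads to the following question, which to our knowledge has remained unanswered.

\begin{que}\label{que}
Does every limit group embed into a right-angled Artin group?
\end{que}

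Let $w\in F$ be non-trivial and not a proper power, and let $\bar F$ be a second copy of $F$. The \emph{centralizer extension} and the \emph{double}
\[
E(w)=\gen{F,z\mid [z,w]=1},\qquad D(w)=F*_{w=\bar w}\bar F
\]
are limit groups~\cite{GB,BB}, and $D(w)$ is hyperbolic~\cite{BF}. We answer Question~\ref{que} negatively in both families.

Our starting point is an idea of Kim~\cite{Kim}. He considers embeddings of a compact surface group that carry each boundary curve into an abelian parabolic subgroup. He promotes such a \emph{relative embedding} to an embedding of the doubled surface, by adding vertices to the graph that play the role of Dehn twists. We adapt the notion as follows.

\begin{defn}\label{defn:rel}
An embedding $\phi\co F\to A(\Gamma)$ is \emph{relative to} $M\le F$ if $M=\phi^{-1}(P)$ for some parabolic subgroup $P$.
\end{defn}

Promotion turns out to be reversible: $E(w)$ embeds into a right-angled Artin group exactly when $F$ has an embedding relative to $\gen w$ (Lemma~\ref{lem:promotion}). So one has to decide how small the preimage of a parabolic subgroup can be, when $\Gamma$ is allowed to vary. To each non-trivial cyclically reduced word $w$ we attach a subgroup $\Hull(w)\le F$ (Definition~\ref{defn:hull}). If $w\in[F,F]$, then $w$ traces a loop in the square grid, and $\Hull(w)$ consists of the loops that stay in its Euclidean convex hull.

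\begin{thm44}
Let $w\in F\setminus\{1\}$ be cyclically reduced. For every homomorphism $\phi\co F\to A(\Gamma)$, each parabolic subgroup containing $\phi(w)$ contains $\phi(\Hull(w))$. Moreover, $F$ has an embedding relative to $\Hull(w)$.
\end{thm44}

\begin{cor45}
$E(w)$ embeds into a right-angled Artin group if and only if $w$ is primitive or conjugate to $[a,b]^{\pm1}$. The non-trivial limit groups on at most three generators that embed into right-angled Artin groups are exactly
\[
\Z,\quad \Z^2,\quad \Z^3,\quad F,\quad F*\Z,\quad \Z*\Z^2,\quad E([a,b]).
\]
\end{cor45}

For example, $\gen{a,b,z\mid [z,a^2b^2]=1}$ embeds into no right-angled Artin group. This obstruction uses a subgroup $\Z^2$, and it does not pass to doubles: $D(a^2b^2)$ is a closed surface group, which embeds by~\cite{CW}. To treat the hyperbolic case, we use Theorem 4.4 to construct a word $W$ for which the equation $\phi(W)=\psi(W)$ is rigid in all right-angled Artin groups at once (Proposition~\ref{prop:rigid}).

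\begin{thm54}
There is an explicit word $W\in F$ such that the hyperbolic limit group $D(W)$ embeds into no right-angled Artin group.
\end{thm54}

\begin{cor55}
For every $n$ there is a hyperbolic limit group in which no subgroup of index at most $n$ embeds into a right-angled Artin group. It can be chosen to embed into no right-angled Coxeter group either.
\end{cor55}

\textbf{Note.} A doubling argument related to Kim's was found independently by Crisp, Sageev and Sapir~\cite{CSS}. The closest earlier obstruction that we know is due to Minasyan~\cite{Minasyan}: if a right-angled Artin group contains the HNN extension of $G$ whose stable letter centralizes a normal subgroup $N$, then it contains $G/N$. The subgroups centralized here are malnormal instead. Two-generator groups acting on trees were studied by Kapovich and Weidmann~\cite{KW}, and Lemma~\ref{lem:primitive} is a known fact of that kind. The convex hull of the path of a word also underlies the polytope of Friedl and Tillmann~\cite{FT}. The word $W$ is modelled on the C-test words for free groups of Ivanov~\cite{Ivanov} and Lee~\cite{Lee}. We do not determine all $w$ for which $D(w)$ embeds.

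\section{Parabolic Subgroups and Trees}

For $X\subseteq V$, let $\pi_X\co A(\Gamma)\to A(X)$ be the retraction killing the other vertices, and let $X^\perp$ be the set of vertices adjacent to all of $X$. The \emph{anticomponents} $X_1,\dots,X_m$ of $X$ are the components of the complement of the graph induced on $X$. Thus $A(X)=\prod_j A(X_j)$, and the parabolic subgroups of $A(X)$ are the products of parabolic subgroups of the factors.

\begin{prop}\label{prop:facts}
The following hold in $A(\Gamma)$.
\begin{enumerate}
\item If a parabolic subgroup contains $g^n$ for some $n\ne0$, then it contains $g$.
\item $A(X)\cap gA(Y)g^{-1}=hA(Z)h^{-1}$ for some $h\in A(X)$ and $Z\subseteq X\cap Y$.
\item Suppose $g\in A(X)$ lies in no proper parabolic subgroup of $A(X)$. Then its centralizer is $C_1\times\dots\times C_m\times A(X^\perp)$, where $C_j\le A(X_j)$ is infinite cyclic.
\end{enumerate}
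\end{prop}

Part (1) holds because parabolic subgroups are retracts and roots are unique. Part (2) is in~\cite{AM}, and (3) is the centralizer theorem of Servatius~\cite{Servatius}.

For $v\in V$, the group $A(\Gamma)$ is an HNN extension of $A(V\setminus v)$ in which the stable letter $v$ centralizes $A(v^\perp)$. Let $T_v$ be the Bass--Serre tree. The action has no inversions, the stabilizers of vertices and edges are parabolic, and $\pi_{V\setminus v}$ is injective on each of them. In particular $\Fix(g^n)=\Fix(g)$ for $n\neq0$. A subgroup is \emph{elliptic} if it fixes a vertex. We write $\ell(g)$ for translation length and $\Ax(g)$ for the axis of a hyperbolic element.

\begin{lem}\label{lem:closure}
Every $G\le A(\Gamma)$ lies in a smallest parabolic subgroup $\Pc(G)$. It is conjugate to $A(X)$, where $X$ is the set of $v$ such that $G$ is not elliptic in $T_v$. If $G\le G'$, and $G'$ is elliptic in every $T_v$ in which $G$ is, then $\Pc(G')=\Pc(G)$.
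\end{lem}

\begin{proof}
If $G$ is conjugate into $A(Y)$, then $X\subseteq Y$. For each $v\notin X$, the group $G$ is conjugate into $A(V\setminus v)$. So Proposition~\ref{prop:facts}~(2) puts $G$ in a conjugate of $A(X)$, say in $A(X)$ itself. If $P\ge G$ is parabolic, then $A(X)\cap P=hA(Z)h^{-1}$ with $h\in A(X)$ and $Z\subseteq X$. This forces $Z=X$, so $A(X)\le P$. We have shown that any conjugate of $A(X)$ containing $G$ equals $\Pc(G)$. The last assertion follows.
\end{proof}

We record three standard facts about group actions on simplicial trees.

\begin{lem}\label{lem:trees}\leavevmode
\begin{enumerate}
\item If $\Ax(g)\cap\Ax(h)$ has length at least $\ell(g)+\ell(h)+m$, where $m\ge0$, then a commutator of $g^{\pm1}$ and $h^{\pm1}$ fixes pointwise a segment of length $m$ in this intersection. In a free action, the axes of non-commuting elements $g,h$ therefore overlap in length less than $\ell(g)+\ell(h)$.
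\item Let $(o_i)_{i\in\Z}$ be vertices, and let $\delta_i$ be the length of $[o_i,o_{i-1}]\cap[o_i,o_{i+1}]$. If $\delta_i+\delta_{i+1}<\dist(o_i,o_{i+1})$ for all $i$, then deleting these overlaps from the concatenation of the segments $[o_i,o_{i+1}]$ leaves a line.
\item Let $G_1*G_2$ act on a tree, and let $G_1,G_2$ preserve disjoint subtrees $S_1,S_2$. Suppose no non-trivial element of $G_i$ fixes the edge by which the bridge between $S_1$ and $S_2$ leaves $S_i$, for $i=1,2$. Then every elliptic subgroup is conjugate into $G_1$ or $G_2$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), invert $g$ or $h$ so that they translate in the same direction. Then $gh$ and $hg$ agree on the first $m$ units of a common segment. In (2) the remaining path has no backtracking. In (3), glue copies of $S_1$, $S_2$ and the bridge in the pattern of the Bass--Serre tree of $G_1*G_2$. The resulting tree maps locally injectively to the given one, so it is an invariant subtree. Every elliptic subgroup fixes one of its points.
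\end{proof}

\begin{lem}\label{lem:product}
Let $G$ be a non-abelian limit group. If a homomorphism from $G$ to a finite direct product is injective, then so is one of its coordinates.
\end{lem}

\begin{proof}
It suffices to show that two non-trivial normal subgroups of $G$ meet non-trivially. Choose non-trivial elements $g_1,g_2$, one in each. Map $G$ onto a non-abelian free group so that both survive. There, $g_1$ fails to commute with some conjugate of $g_2$. The corresponding commutator in $G$ lies in both subgroups.
\end{proof}

\begin{lem}[promotion]\label{lem:promotion}
Let $w\in F$ be non-trivial and not a proper power. Then $E(w)$ embeds into a right-angled Artin group if and only if $F$ has an embedding relative to $\gen w$.
\end{lem}

\begin{proof}
$(\Leftarrow)$ After a conjugation, assume $\phi^{-1}(A(X))=\gen w$. Add to $\Gamma$ a vertex $\tau$ joined exactly to $X$, and send $z$ to $\tau$. This extension of $\phi$ is injective by Britton's lemma.

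$(\Rightarrow)$ Let $\phi$ embed $E(w)$, and arrange that $\Pc(\phi(w))=A(X)$. Suppose $\phi(g)\in A(X)$ for some $g\in F\setminus\gen w$. Then $G=\gen{g,w,z}$ is a non-abelian limit group. By Proposition~\ref{prop: facts-placeholder}\relax
\end{proof}

\end{document}
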